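\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{addendum}[theorem]{Addendum}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{properties}[theorem]{Properties}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
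\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Gl}{{\rm Gl}}
\newcommand{\Sl}{{\rm Sl}}
\newcommand{\sHom}{{\mathcal H}om}

\title[Slopes of the Hodge bundle]{The slopes of the Hodge bundle characterize Kuga fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a family of $g$-dimensional abelian varieties with generically finite moduli map, over the complement of a normal crossing divisor $S$ in a projective manifold $Y$. Let $\mu_1,\ldots,\mu_g$ be the Harder--Narasimhan slopes of the Hodge bundle with respect to its own determinant. We prove that
$$2\textstyle\sum\mu_i^2\leq\mu(\Omega^1_Y(\log S))\cdot\sum\mu_i,$$
with equality exactly when the family is a Kuga fibre space in codimension one. Unlike the criterion of M\"oller, Viehweg and Zuo, this requires no positivity assumption on $(Y,S)$, no decomposition of the local system and no condition on the Higgs field.

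We also prove a criterion for every ample polarization for which $\Omega^1_Y(\log S)$ is polystable. The hyperelliptic locus shows that it does not extend to all nef polarizations which are ample with respect to $Y\setminus S$.
\end{abstract}
\maketitle

\tableofcontents

Throughout, $Y$ is a connected complex projective manifold of dimension $n\geq 1$, $S$ is a reduced simple normal crossing divisor, possibly empty, and $f:A\to U=Y\setminus S$ is a family of polarized abelian varieties of dimension $g$. As in \cite[Section 1.2]{MVZ} we suppose that $f$ has a level $N$ structure for some $N\geq 3$. This can be achieved by a finite \'etale base change, and it makes the local monodromies unipotent. We assume that the morphism $\varphi:U\to\sA_g$ to the fine moduli scheme is generically finite. The problem is to decide from numerical invariants whether $f$ is a Kuga fibre space. Following \cite{MVZ}, this notion is understood up to finite \'etale coverings of the base.

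We write $\Omega=\Omega^1_Y(\log S)$ and $T=\Omega^\vee$. The Hodge bundle $F$ is the canonical extension of $f_*\Omega^1_{A/U}$ to $Y$. It is nef, and $\lambda=\det(F)$ is nef and big. The Higgs bundle of $R^1f_*\C_A$ is $E=F\oplus F^\vee$, and we regard its Higgs field as an injective morphism of sheaves
$$\theta:T\longrightarrow\sHom(F,F^\vee)\subset{\mathcal E}nd(E).$$
Let $\sT$ be the saturation of its image, and let $R$ be the divisor of zeros of $\det(T)\to\det(\sT)$.

For $n=1$ the problem was solved by Viehweg and Zuo \cite{VZ04}. In higher dimension, building on \cite{VZ07}, M\"oller, Viehweg and Zuo \cite[Theorem 0.7]{MVZ} assume that $\Omega$ is nef and that $\omega_Y(S)$ is ample with respect to $U$, and they take slopes with respect to $\omega_Y(S)$. They characterize Kuga fibre spaces by two conditions on each irreducible non-unitary subvariation $\V\subset R^1f_*\C_A$. The first is the Arakelov equality
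\begin{equation}\label{AE}
\mu(E_\V^{1,0})-\mu(E_\V^{0,1})=\mu(\Omega)
\end{equation}
for the Hodge bundles of $\V$. The second prescribes the length of an iterated Higgs field.

Costantini, Greb and Tamborini \cite{CGT} recently removed the positivity assumptions in the case of ball quotients, for $U$ projective or of dimension two, by passing to a singular birational model. They keep both conditions. Xu \cite{Xu} derives ball uniformization from a sharp inequality for Hodge sheaves of rank one. In weight one his criterion again combines the slope and the length equality.

We will replace all these conditions by one equation, which involves only the vector bundle $F$ and the divisor $K_Y+S$. By a {\em movable class} we mean a non-zero $\alpha\in N_1(Y)_\R$ which is non-negative on effective divisors. It defines slopes $\mu_\alpha(\sG)=c_1(\sG).\alpha/\rk(\sG)$ and Harder--Narasimhan filtrations \cite{GKP}. Let $\mu_1\geq\cdots\geq\mu_g$ be the slopes of the graded pieces of $F$, each repeated according to the rank, and put
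$$
\nu_\alpha(F)=2\cdot\frac{\mu_1^2+\cdots+\mu_g^2}{\mu_1+\cdots+\mu_g}.
$$
The denominator $\lambda.\alpha$ is positive, because $\lambda$ is big. We omit the index $\alpha$ when it is clear from the context.

\begin{definition}
The family $f$ is a {\em Kuga fibre space in codimension one} if it is the pullback of a Kuga fibre space $B\to X$ under a birational morphism $U\to X$ whose image has a complement of codimension at least two.
\end{definition}

\begin{theorem}\label{main}
For the Hodge polarization $\alpha=\lambda^{n-1}$ one has
\begin{equation}\label{ineq}
\nu(F)\leq\mu(\Omega^1_Y(\log S)).
\end{equation}
Equality holds if and only if $f$ is a Kuga fibre space in codimension one. If $\omega_Y(S)$ is nef, equality holds if and only if $f$ is a Kuga fibre space.
\end{theorem}

Blowing up a point of $U$ changes neither side of \eqref{ineq}, so the words `in codimension one' cannot be avoided. Since nothing is required of $(Y,S)$, the theorem applies to subvarieties with arbitrary singularities.

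\begin{corollary}
Let $Z\subset\sA_g$ be a closed irreducible subvariety of positive dimension, let $U\to Z$ be any projective desingularization, and let $(Y,S)$ be any simple normal crossing compactification of $U$. Then $Z$ is totally geodesic if and only if \eqref{ineq} is an equality.
\end{corollary}

If such a $Z$ is in addition rigid, it is a Shimura variety of Hodge type by \cite{Mo98} (see \cite[Corollary 1.4]{MVZ}).

The equality in Theorem~\ref{main} does not break up into the equalities \eqref{AE}. Take the family $E_1^a\times E_2^b$ over a product of two modular curves. Up to a common factor, the two Hodge line bundles have degrees $b$ and $a$, and $\nu(F)=\mu(\Omega)=a+b$. The left hand side of \eqref{AE}, however, is $2b$ or $2a$.

Our second result concerns the other polarizations.

\begin{definition}\label{dom} Let $\alpha$ be a movable class.
\begin{enumerate}
\item[1.] $\alpha$ is {\em dominating} if $D.\lambda^{n-1}=0$ for every pseudo-effective class $D$ with $D.\alpha=0$.
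\item[2.] $\Omega$ is {\em generically polystable} if there are $\mu_\alpha$-stable subsheaves $T_1,\ldots,T_s$ of $T$, all of slope $\mu_\alpha(T)$, such that $\bigoplus T_i\to T$ is an isomorphism at the generic point.
\end{enumerate}
\end{definition}

Polystability implies generic polystability, which implies semistability.

\begin{theorem}\label{movable}
For every movable class $\alpha$ one has $\nu_\alpha(F)\leq\mu_{\alpha,\max}(\Omega)$. If $\alpha$ is dominating and $\Omega$ is generically polystable, the following are equivalent:
\begin{enumerate}
\item[a.] $f$ is a Kuga fibre space in codimension one, and $R.\alpha=0$.
\item[b.] $\nu_\alpha(F)=\mu_\alpha(\Omega)$.
\item[c.] All irreducible non-unitary subvariations of $R^1f_*\C_A$ satisfy the Arakelov equality \eqref{AE} for $\mu_\alpha$.
\end{enumerate}
If $\omega_Y(S)$ is nef, a) holds if and only if $f$ is a Kuga fibre space.
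\end{theorem}

\begin{addendum}\label{add}
The class $L^{n-1}$ is dominating for every ample $L$. If $\Omega$ is nef, it is also dominating for $L=\omega_Y(S)$.
\end{addendum}

In \cite{MVZ} the polystability of $\Omega$ is deduced from Yau's theorem \cite{Ya93}, in the form \cite[Theorem 1.4]{VZ07}. With the same input, the case $L=\omega_Y(S)$ of Theorem~\ref{movable} gives \cite[Theorem 0.7]{MVZ} without the length condition. The non-compact case of \cite{Ya93} has been questioned (see \cite[Remark 1.3]{CGT}), so we keep polystability as an explicit hypothesis. None of our proofs uses \cite{Ya93} or any K\"ahler--Einstein metric.

One might expect Theorem~\ref{movable} to hold for every $L$ with the positivity that \cite{MVZ} asks of $\omega_Y(S)$. This is false.

\begin{proposition}\label{hyp}
For $g\geq 3$ let $f:A\to U$ be the Jacobian of the universal curve over a component of the moduli scheme of hyperelliptic curves with level $3$ structure. There are a compactification $(Y,S)$ and a nef invertible sheaf $L$, ample with respect to $U$, such that for $\alpha=L^{n-1}$ the sheaf $\Omega$ is generically polystable and the conditions b) and c) hold. Nevertheless the closure of $\varphi(U)$ is not totally geodesic.
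\end{proposition}

We have not been able to decide whether generic polystability can be weakened to semistability in Theorem~\ref{movable}.

Several ideas in the proofs come from earlier work. Chern number inequalities for compact submanifolds of locally symmetric spaces were studied by Eyssidieux \cite{Ey99}. Eyssidieux and Mok \cite{EM04} use the Gauss equation and the semistability of tangent spaces, in the sense of invariant theory, to detect the totally geodesic submanifolds which satisfy Satake's condition $(H_3)$. In Section~\ref{hodge} we reach all Kuga fibre spaces by combining the Gauss equation with the lower bound of Atiyah and Bott \cite{AB83} for the Yang--Mills functional. The Higgs subsheaves in Section~\ref{split} are built from two Harder--Narasimhan filtrations, as in \cite{VZ07}. For a general $\alpha$ there is no K\"ahler metric adapted to the problem. In Section~\ref{max} we use instead the instability flag, in the manner of Ramanan and Ramanathan \cite{RR84}, followed by a maximum principle of Omori--Yau type. Proposition~\ref{hyp} is proved in Section~\ref{hyper}.

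\section{The Hodge metric and totally geodesic subvarieties}\label{metric}

\subsection{Curvature}
All bundles derived from $E$ carry the Hodge metric $h$, and `parallel' refers to its Chern connection. For endomorphisms we put $\langle x,y\rangle=\tr(xy^*)$. A Hermitian form $q$ on the tangent bundle is identified with the $(1,1)$-form $\frac{\sqrt{-1}}{2\pi}\sum q_{j\bar k}\,dz_j\wedge d\bar z_k$, and $q(v)$ means $q(v,v)$. Pointwise calculations take place on a dense Zariski open subset of $U$ on which $\theta(T)=\sT$ and on which the subsheaves in question are subbundles.

By \cite{Gr70} the curvature of $E$ is $\Theta(v,\bar v')=[\theta_{v'}^*,\theta_v]$. We write $\Theta_v=\Theta(v,\bar v)$. The Chern form $\omega$ of $\lambda$ is then given by $\omega(v)=|\theta_v|^2$. For $x,y\in\sHom(F,F^\vee)$ and $\xi\in{\mathcal E}nd(E)$ one has $[x,y]=0$ and
\begin{gather}
\tr(\xi[x^*,x])=-\langle[\xi,x],x\rangle,\label{id1}\\
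\tr([y^*,y][x^*,x])=|[y^*,x]|^2=-\langle[[y^*,x],y],x\rangle.\label{id2}
\end{gather}
For a saturated subsheaf $\sG\subset\sHom(F,F^\vee)$ with orthonormal frame $(x_a)$ put
$$C(\sG)=\sum_a[x_a^*,x_a].$$
This is a Hermitian endomorphism of $E$, independent of the frame. If $\sigma_\sG$ denotes the second fundamental form of $\sG$, then by \eqref{id1} the Gauss equation reads
\begin{equation}\label{gauss}
-c_1(\sG,h)(v)=\tr(\Theta_v\,C(\sG))+|\sigma_\sG(v)|^2.
\end{equation}
We abbreviate $C=C(\sT)$ and $\sigma=\sigma_\sT$.

\begin{lemma}\label{orth}
If $\sG\subset\sT$ is parallel and $y\in\sT$ is orthogonal to $\sG$, then $[C(\sG),y]=0$.
\end{lemma}
\begin{proof}
For $x\in\sG$ the endomorphism $[y^*,x]$ is a value of the curvature. Its adjoint action therefore preserves $\sG^\perp$, and \eqref{id2} gives $[y^*,x]=0$. So $y$ commutes with $x^*$ as well as with $x$.
\end{proof}

\subsection{Behaviour at infinity}
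By \cite[Theorem 5.21]{CKS}, the Hodge norm of a nowhere vanishing local section of a tensor bundle of $E$ lies between two powers of $|\log|z||$, where $z$ is a local equation of $S$. This applies to the determinant of a saturated subsheaf $\sG$ of $F$, $F^\vee$ or $\sHom(F,F^\vee)$, on a blowing up where $\sG$ becomes a subbundle. We will use the following standard facts.

\begin{properties}\label{inf}\
\begin{enumerate}
\item[i.] A holomorphic section of a tensor bundle of $E$, defined and of bounded norm on a dense Zariski open set, extends to $Y$.
\item[ii.] If a real linear combination of the forms $c_1(\sG,h)$ is semipositive, the corresponding class is pseudo-effective. If it is zero, the class is numerically trivial.
\item[iii.] $c_1(\sG).\lambda^{n-1}=\int c_1(\sG,h)\wedge\omega^{n-1}$.
\end{enumerate}
\end{properties}
Here i) and ii) hold because holomorphic functions of logarithmic growth and plurisubharmonic functions of $\log\log$ growth extend across a divisor. Property iii) is \cite[Theorem 5.20]{Ko85}, applied on the blowing up.

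The first lemma is the usual negativity of Higgs subsheaves.

\begin{lemma}\label{higgs}
Let $G=G'\oplus G''\subset F\oplus F^\vee$ be saturated and invariant under $\theta$. Then $-c_1(G)$ is pseudo-effective. If $c_1(G).\lambda^{n-1}=0$, the orthogonal projection $p$ onto $G$ is parallel, commutes with $\theta$ and extends to $Y$.
\end{lemma}
\begin{proof}
Since $\theta_vp=p\theta_vp$, one has
$$c_1(G,h)(v)=\tr(p\,\Theta_v)-|\sigma_G(v)|^2=-|p\theta_v(1-p)|^2-|\sigma_G(v)|^2.$$
Now apply Properties~\ref{inf}.
\end{proof}

Let $\xi$ be a parallel Hermitian endomorphism of $E$ which preserves $F$. By Property~\ref{inf},~i) its eigenspaces extend to a decomposition $E=\bigoplus_c M_c$ on $Y$. We put $[\xi]=\sum c\cdot c_1(M_c)$. The curvature form of this class is $v\mapsto\tr(\Theta_v\xi)$.

\begin{lemma}\label{CS}
For every movable class $\alpha$ one has $([\xi].\alpha)^2\leq 2|\xi|^2\sum\mu_i^2$.
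\end{lemma}
\begin{proof}
The Harder--Narasimhan slopes of $E$ are the $2g$ numbers $\pm\mu_i$. This list is also the union of the lists of slopes of the $M_c$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Kuga fibre spaces}
The normalization of a totally geodesic algebraic subvariety of $\sA_g$ is non-singular and immersed in $\sA_g$. By Moonen's theorem \cite[Section 4]{Mo98}, recalled in \cite[Theorem 1.3]{MVZ}, the Kuga fibre spaces are the pullbacks of the universal family to finite \'etale coverings of such normalizations.

The morphism $\varphi$ extends to a morphism from $Y$ to the Satake compactification of $\sA_g$ \cite{Bo72}, and a power of $\lambda$ is the pullback of an ample sheaf \cite[Chapter V]{FC90}. Let $\pi:Y\to Y^*$ be the birational morphism in the Stein factorization. An effective divisor $D$ is $\pi$-exceptional if and only if $D.\lambda^{n-1}=0$.

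\begin{proposition}\label{kuga}
The family $f$ is a Kuga fibre space in codimension one if and only if $\sigma=0$ and $R.\lambda^{n-1}=0$. If this holds and $\omega_Y(S)$ is nef, then $R=0$ and $f$ is a Kuga fibre space.
\end{proposition}
\begin{proof}
The pullback of the tangent bundle of $\sA_g$ is the parallel subbundle $S^2(F^\vee)$ of $\sHom(F,F^\vee)$. Its Hodge metric is the Siegel metric, and $\theta=d\varphi$. Hence $\sigma=0$ if and only if the closure $Z$ of $\varphi(U)$ is totally geodesic. We may assume that this is the case.

Let $X_0$ be the normalization of $Z$, let $X\subset Y^*$ be the preimage of $\sA_g$, and put $Y^\circ=\pi^{-1}(X)\supset U$. The morphism $X\to X_0$ is finite. On $Y^\circ$ the sheaf $\sT$ is the pullback of $T_{X_0}$, and $R$ is the sum of $S$ and of the ramification divisor of $Y^\circ\to X_0$. By purity of the branch locus, $R|_{Y^\circ}$ is $\pi$-exceptional if and only if $X\to X_0$ is \'etale and no component of $S$ dominates a divisor of $X$. This says that $f$ is a Kuga fibre space in codimension one.

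To obtain the equivalence it remains to see that a prime divisor $D\subset Y\setminus Y^\circ$ which is not $\pi$-exceptional does not occur in $R$. Let $z$ be an equation of $D$ at a general point. There $\theta(z\partial_z)$ is induced by the logarithm of the local monodromy. The latter is a non-zero morphism of type $(-1,-1)$ of the limit mixed Hodge structure. So $\theta(z\partial_z)$ is non-zero, and it acts trivially on the graded piece of weight one. On that piece $\theta$ induces the differential of the map from $D$ to the Satake boundary, which is injective by the assumption on $D$. Hence $\theta$ is injective on the fibre of $T$.

Suppose finally that both conditions hold and that $\omega_Y(S)$ is nef. By Property~\ref{inf},~i) the parallel sheaf $\sT$ is a direct factor of $\sHom(F,F^\vee)$. On a curve contracted by $\pi$ the bundle $F$ is nef of degree zero, so $\sT$ has degree zero there. Thus $R\equiv K_Y+S+c_1(\sT)$ is $\pi$-nef. Being effective and $\pi$-exceptional, it is zero by the negativity lemma \cite[Lemma 3.39]{KM98}. Then $U=Y^\circ$, and $U\to X_0$ is proper and \'etale.
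\end{proof}

\section{Slopes for the Hodge polarization}\label{hodge}

In this section $\alpha=\lambda^{n-1}$, so that $\sum\mu_i=\lambda^n=\int\omega^n$. The map $\theta$ is an isometry from $(T,\omega)$ onto $\sT$. Hence the $\omega$-trace of the curvature $\Theta$ is $C$. Recall that $n\,q\wedge\omega^{n-1}=\tr_\omega(q)\,\omega^n$ for a $(1,1)$-form $q$. Taking the trace in \eqref{gauss} for $\sG=\sT$ and integrating, we obtain
\begin{equation}\label{intgauss}
n^2\mu(\Omega)-n\,R.\lambda^{n-1}=\int\big(|C|^2+|\sigma|^2\big)\,\omega^n.
\end{equation}

\begin{lemma}\label{AB}
$\displaystyle\int|C|^2\omega^n\geq n^2\,\nu(F)$.
\end{lemma}
\begin{proof}
Let $F_1\subset\cdots\subset F_k=F$ be the Harder--Narasimhan filtration, with slopes $a_1>\cdots>a_k$, and put $a_{k+1}=0$. Let $p_j$ be the orthogonal projection of $F$ onto $F_j$, and let $C_F$ be the restriction of $C$ to $F$. Curvature decreases in subbundles, so Property~\ref{inf},~iii) gives
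$$n\deg(F_j)\leq\int\tr(C_Fp_j)\,\omega^n,$$
with equality for $j=k$. The endomorphism $\xi=\sum(a_j-a_{j+1})p_j$ has the eigenvalues $\mu_1,\ldots,\mu_g$, and $\sum(a_j-a_{j+1})\deg(F_j)=\sum\mu_i^2$. Therefore
$$
n\sum\mu_i^2\leq\int\tr(C_F\,\xi)\,\omega^n\leq\Big(\int|C_F|^2\omega^n\Big)^{1/2}\Big(\lambda^n\sum\mu_i^2\Big)^{1/2}.
$$
Finally $|C|^2=2|C_F|^2$, since the elements of $\sT$ are symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{intgauss} and Lemma~\ref{AB},
$$
\mu(\Omega)-\nu(F)\ \geq\ \frac1n\,R.\lambda^{n-1}+\frac1{n^2}\int|\sigma|^2\omega^n.
$$
Both terms on the right are non-negative. This proves \eqref{ineq}, and shows that equality forces $\sigma=0$ and $R.\lambda^{n-1}=0$.

Assume conversely that $\sigma=0$ and $R.\lambda^{n-1}=0$. Then $C$ is parallel, so $|C|$ is constant, and \eqref{intgauss} becomes $n^2\mu(\Omega)=|C|^2\lambda^n$. Moreover $n\,[C].\lambda^{n-1}=|C|^2\lambda^n$ by Property~\ref{inf},~iii). Lemma~\ref{CS} for $\xi=C$ now gives
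$$
\mu(\Omega)=\frac{|C|^2\lambda^n}{n^2}\leq\frac{2\sum\mu_i^2}{\lambda^n}=\nu(F).
$$
The theorem follows from Proposition~\ref{kuga}.
\end{proof}

\section{Movable classes and splittings of the Higgs bundle}\label{split}

We fix a movable class $\alpha$ and put $m=\mu_{\max}(\Omega)$. By \cite[Theorem 4.2]{GKP}, tensor products of semistable sheaves are semistable modulo torsion, so $\mu_{\max}$ is additive for tensor products. We write $\sG_{\geq t}$ for the step of the Harder--Narasimhan filtration of $\sG$ which collects the slopes $\geq t$.

\begin{proposition}\label{decomp}
One has $\nu(F)\leq m$. If equality holds and $\alpha$ is dominating, there is a parallel orthogonal decomposition of Higgs bundles
$$E=\bigoplus_t(A_t\oplus B_t),\qquad A_t\subset F,\quad B_t\subset F^\vee,$$
in which $A_t$ and $B_t$, if non-zero, are semistable of slopes $t$ and $t-m$. The numbers $t/m$ which occur are rational.
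\end{proposition}
\begin{proof}
All slopes of $\big(F^\vee/(F^\vee)_{\geq t-m}\big)\otimes\Omega$ are smaller than $t$. Hence
$$G_t=F_{\geq t}\oplus(F^\vee)_{\geq t-m}$$
is invariant under $\theta$, and $\deg(G_t)\leq0$ by Lemma~\ref{higgs}. For $|t|$ large $G_t$ is $0$ or $E$, and has degree zero. A slope $\mu_i$ of $F$ contributes to $\deg(G_t)$ for $t\leq\mu_i$, and a slope $-\mu_i$ of $F^\vee$ contributes for $t\leq m-\mu_i$. So
$$
0\geq\int_\R\deg(G_t)\,dt=\sum\mu_i^2-\sum\mu_i(m-\mu_i)=2\sum\mu_i^2-m\sum\mu_i.
$$

In case of equality the left continuous step function $\deg(G_t)$ vanishes identically. If $\alpha$ is dominating, then $c_1(G_t).\lambda^{n-1}=0$ as well, and by Lemma~\ref{higgs} the filtration $G_\bullet$ splits orthogonally. Its graded pieces are the $A_t\oplus B_t$. They have degree zero, which gives $t/m=\rk(B_t)/\rk(A_t\oplus B_t)$.
\end{proof}

\begin{proof}[Proof of Addendum~\ref{add}]
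If $cL-\lambda$ is nef for some $c>0$, then
$$c^{n-1}D.L^{n-1}\geq D.\lambda^{n-1}\geq0$$
for all pseudo-effective $D$. This settles the ample case. For $\Omega$ nef we show that $\frac g2(K_Y+S)-\lambda$ is nef.

Let $B\to Y$ be a morphism from a non-singular projective curve with $\lambda.B>0$, and let $Y_1$ be the smallest closed stratum of $(Y,S)$ containing its image. The graded pieces of weight one of the limit mixed Hodge structures form a polarized variation on the open stratum, of rank at most $2g$. Its Hodge line bundle is numerically equivalent to $\lambda|_{Y_1}$. Its Higgs field has values in the logarithmic cotangent bundle of $Y_1$, which is a subbundle of $\Omega|_{Y_1}$.

Pull this Higgs bundle back to $B$ and form the subsheaves $G_t$ there, with $m=\mu_{\max}(\Omega|_B)$. They are Higgs subsheaves for the induced variation on $B$, hence of degree $\leq0$. The calculation in the last proof gives $\frac2g\,\lambda.B\leq m$. Since $\Omega|_B$ is nef, $m\leq(K_Y+S).B$.
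\end{proof}

\begin{proof}[Proof of Theorem~\ref{movable}, except for `b) implies a)']
The inequality is part of Proposition~\ref{decomp}, and the last sentence follows from Proposition~\ref{kuga}. Assume now that $\alpha$ is dominating and that $\Omega$ is generically polystable. Then $m=\mu(\Omega)$.

{\em b) implies c).} The projections onto the $A_t\oplus B_t$ are endomorphisms of the variation of Hodge structures. So the Higgs bundle of an irreducible $\V$ is isomorphic to a direct factor of some $A_t\oplus B_t$. If $\V$ is non-unitary, its two Hodge bundles are non-zero, of slopes $t$ and $t-m$.

{\em c) implies b).} Decompose $R^1f_*\C_A$ into irreducible subvariations. The Hodge bundles of the unitary ones have degree zero. For the others write $d_\V=\deg(E^{1,0}_\V)=-\deg(E^{0,1}_\V)$. The Cauchy--Schwarz inequality, applied to the slopes of each Hodge bundle, gives
$$
2\sum\mu_i^2\geq\sum_\V d_\V\big(\mu(E_\V^{1,0})-\mu(E^{0,1}_\V)\big)=m\deg(F).
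$$
So $\nu(F)\geq m$.

{\em a) implies b).} The bundle $\sT$ is parallel, and $C$ is a sum of values of the curvature. So $-{\rm ad}(C)$ is a parallel Hermitian endomorphism of $\sT$. By \eqref{id1} and \eqref{id2} it is positive definite. Let $\sT=\bigoplus_{r>0}\sT_{(r)}$ be the decomposition into eigenbundles, which extends to $Y$, and put
$$\xi=\sum_r r^{-1}C(\sT_{(r)}).$$
Since $C=\sum C(\sT_{(r)})$, Lemma~\ref{orth} shows that $[\xi,x]=-x$ for $x\in\sT$. Hence $\tr(\xi[x^*,x])=|x|^2$. Together with \eqref{gauss} and Property~\ref{inf},~ii) this gives
$$
|\xi|^2=\sum_r r^{-1}\rk(\sT_{(r)})\qquad\text{and}\qquad\lambda\equiv[\xi]\equiv-\sum_r r^{-1}c_1(\sT_{(r)}).
$$
As $R.\alpha=0$, the sheaf $\sT$ is semistable of slope $-m$, and so are its direct factors. Thus $[\xi].\alpha=\deg(F)=m|\xi|^2$, and Lemma~\ref{CS} gives $m\leq\nu(F)$.
\end{proof}

\section{Semistability of the Higgs field and a maximum principle}\label{max}

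It remains to prove that b) implies a) in Theorem~\ref{movable}. Let $T_1,\ldots,T_s$ be as in Definition~\ref{dom}, of ranks $n_i$ and slope $-m$. Let $\theta_i$ be the restriction of $\theta$ to $T_i$, and let $\sT_i$ be the saturation of its image.

We call the non-zero bundles $A_t$ and $B_t$ in Proposition~\ref{decomp} the {\em blocks} of $E$. The Higgs field has values in
$$\sP=\bigoplus_t\sHom(A_t,B_t),$$
which is semistable of slope $-m$. Since $\sT\subset\sP$ has degree $-nm+R.\alpha$, we get $R.\alpha=0$, and hence $R.\lambda^{n-1}=0$. By Proposition~\ref{kuga} we only have to show that $\sigma=0$.

Let $\zeta$ be the endomorphism of $E$ which acts on a block $M$ by the rational number $\zeta_M=\mu(M)/m$. Then $[\zeta,x]=-x$ for $x\in\sP$, and therefore
\begin{equation}\label{zeta}
\tr(\zeta[x^*,x])=|x|^2,\qquad\tr(\Theta_v\zeta)=\omega(v),\qquad[\zeta]\equiv\lambda,\qquad[\zeta].\alpha=m|\zeta|^2.
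\end{equation}
Let $K=\prod_M\Gl(\rk M)$ be the structure group of the blocks. Let $K'\subset K$ be the connected reductive subgroup with Lie algebra $\{\xi;\ \tr(\zeta\xi)=0\}$, so that $K=K'\cdot\exp(\C\zeta)$. The groups
$$G=K'\times\prod_i\Sl(n_i)\ \subset\ \widehat G=K\times\prod_i\Gl(n_i)$$
act on the typical fibre $W$ of $\bigoplus_i\sHom(T_i,\sP)$. After choosing bases at the generic point, $\theta=(\theta_i)$ is a point of $W$ over the field $\C(Y)$.

\begin{claim}\label{ss}
The point $\theta$ is $G$-semistable.
\end{claim}
\begin{proof}
Suppose not. We use the theorem of Kempf \cite[Theorem 4.2]{Ke78} and its complement \cite[Proposition 1.12]{RR84}, with the norm on cocharacters given by the trace form of $V=E\oplus\bigoplus T_i$. They provide a cocharacter $\gamma$ of $G$ over $\C(Y)$, with weight spaces $V_a$ and $W_a$, which has the following properties.
\begin{itemize}
\item The lowest weight $c$ for which $\theta$ has a non-zero component $\theta_c\in W_c$ is positive.
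\item There is a polynomial $P$ on $W_c$ with $P(\theta_c)\neq0$, which transforms under the centralizer of $\gamma$ in $G$ by a power $(\gamma^*)^q$, $q>0$, of the character $\gamma^*=\prod_a\det(V_a)^a$.
\end{itemize}
After a change of bases $\gamma$ is diagonal, and $P$ can be chosen with coefficients in $\C$. Passing to a component, we may assume that $P$ is also an eigenvector for the centre of $\widehat G$. Under the centralizer of $\gamma$ in $\widehat G$ it then transforms by $(\gamma^*)^q\psi$, where $\psi$ is a character of $\widehat G$.

Let $\delta$ be the central element of $\Lie(\widehat G)$ which acts on each block and on each $T_i$ by its slope. The invertible sheaf attached to $\psi$ has degree $d\psi(\delta)$. Now $\delta$ acts trivially on $W$, and $d\gamma^*(\delta)=\tr(\gamma\delta)=0$ because $\gamma$ lies in $G$. Hence $d\psi(\delta)=0$.

The subspaces $\bigoplus_{b\geq a}V_b$ define decreasing filtrations by saturated subsheaves $\sG^a$ on each block and on each $T_i$. Outside a subset of codimension two these are subbundles, and $P(\theta_c)$ is a non-zero section of the invertible sheaf attached to $(\gamma^*)^q\psi$. It follows that
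\begin{equation}\label{RR}
\sum_a a\deg(\gr^aV)\geq0.
\end{equation}
On the other hand, if $\sG$ is a block or one of the $T_i$, semistability gives
$$\sum_aa\deg(\gr^a\sG)\leq\mu(\sG)\tr(\gamma|_\sG).$$
The right hand sides add up to $\tr(\gamma\delta)=0$, so by \eqref{RR} all these inequalities are equalities. As $T_i$ is stable and $\gamma|_{T_i}$ has trace zero, $\gamma$ acts trivially on $T_i$. Consequently $\sum_aa\deg(\gr^aE)=0$, and the subsheaves $F^a\oplus(F^\vee)^{a+c}$ are invariant under $\theta$. By Lemma~\ref{higgs},
$$
0\geq\int_\R\deg\big(F^a\oplus(F^\vee)^{a+c}\big)\,da=\sum_aa\deg(\gr^aE)+c\deg(F)=c\deg(F).
$$
This contradicts $c>0$.
\end{proof}

By Claim~\ref{ss} there is a non-constant $G$-invariant polynomial $P$ on $W$, homogeneous in each $\theta_i$, with $P(\theta)\neq0$. By the first fundamental theorem for $\Sl(n_i)$, it is a $K'$-invariant linear form in $\bigotimes_i(\wedge^{n_i}\theta_i)^{\otimes k_i}$, for some integers $k_i\geq0$. Put $e=\sum k_in_i>0$ and $b=e/|\zeta|^2$. Replacing $P$ by a power, we may assume that all $b\zeta_M$ are integers. Consider
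$$
\Lambda=\bigotimes_M\det(M)^{b\zeta_M}\qquad\text{and}\qquad\sW=\Lambda\otimes\bigotimes_i\big(\wedge^{n_i}\sP\big)^{\otimes k_i}.
$$
The group $K'$ acts trivially on the fibre of $\Lambda$, and $\zeta$ acts trivially on the fibre of $\sW$. So $P$ is a $K$-invariant linear form on the latter, and it defines a morphism $P:\sW\to\sO_Y$.

Choose a non-singular blowing up $Y'\to Y$ on which the $\sT_i$ become subbundles of $\sP$. We keep the same letters on $Y'$. Then
$$\sL=\Lambda\otimes\bigotimes_i\det(\sT_i)^{k_i}$$
is a subbundle of $\sW$ of rank one.

\begin{claim}\label{triv}
The morphism $P:\sL\to\sO_{Y'}$ is an isomorphism.
\end{claim}
\begin{proof}
Let $R'$ be its divisor of zeros. By \eqref{zeta} the sheaf $\Lambda\otimes\bigotimes\det(T_i)^{k_i}$ on $Y$ has degree $bm|\zeta|^2-em=0$. Hence the divisor of zeros of its morphism to $\sO_Y$ has degree zero. As $\alpha$ is dominating, this divisor is $\pi$-exceptional. It contains the direct image of $R'$, so $R'$ is exceptional over $Y^*$.

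Moreover $R'\equiv\sum k_i\,c_1(\sT_i^\vee)-b\lambda$. The $\sT_i^\vee$ are quotients of the nef bundle $F\otimes F$, and $\lambda$ is numerically trivial over $Y^*$. So $R'$ is nef over $Y^*$, and the negativity lemma gives $R'=0$.
\end{proof}

Let $w$ be the nowhere vanishing section of $\sL$ with $P(w)=1$, and put
$$u=\log|w|^2,\qquad\eta=\sum_ik_i\,C(\sT_i)-b\zeta.$$
The endomorphism $\eta$ preserves the blocks. By \eqref{gauss} and \eqref{zeta} one has $\tr(\zeta\eta)=0$ and
\begin{equation}\label{levi}
\partial\bar\partial u(v,\bar v)=\tr(\Theta_v\eta)+\sum_ik_i|\sigma_{\sT_i}(v)|^2.
\end{equation}
By \eqref{id1}, $\langle\xi w,w\rangle=-\tr(\xi\eta)|w|^2$ for $\xi\in\Lie(K)$. Thus $-\eta$ is the value of the moment map of $K$ at $w/|w|$.

\begin{claim}\label{const}
The function $u$ is constant, and $\eta=0$.
\end{claim}
\begin{proof}
Let $U_0\subset U$ be a dense Zariski open set over which $Y'\to Y$ and all $\theta_i:T_i\to\sT_i$ are isomorphisms. As $\lambda$ is big, some power $\lambda^q$ has a non-zero section $\tau$ vanishing on $Y\setminus U_0$. By the growth estimates of Section~\ref{metric}, $|\tau|$ is bounded, and for $\epsilon>0$ the function $u+\epsilon\log|\tau|^2$ tends to $-\infty$ along the zeros of $\tau$. So it attains its maximum at a point $y_\epsilon\in U_0$. For every $y$ with $\tau(y)\neq0$ it follows that
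\begin{equation}\label{sup}
u(y)\leq\liminf_{\epsilon\to0}u(y_\epsilon).
\end{equation}

At $y_\epsilon$ one has $\partial\bar\partial u(v,\bar v)\leq\epsilon q\,\omega(v)$ for all $v$. Choose tangent vectors $v_{ia}$ whose images under $\theta$ form an orthonormal basis of $\sT_i$. Then
$$\sum_{i,a}k_i\,\Theta_{v_{ia}}=\eta+b\zeta\qquad\text{and}\qquad\sum_{i,a}k_i\,\omega(v_{ia})=e.$$
Summing \eqref{levi} over these vectors, with the weights $k_i$, we find
\begin{equation}\label{small}
|\eta(y_\epsilon)|^2\leq\epsilon qe.
\end{equation}

Using unitary frames of the blocks, identify the fibres of $\sW$ over $U_0$ with one Hermitian $K$-module. Each $K$-invariant polynomial, evaluated on $w$, is a regular function on $Y'$ and hence constant. So all the $w(y)$ lie in one fibre $\Phi$ of the affine quotient by $K$. We recall from \cite{KN79} that the moment map vanishes at a non-zero vector if and only if this vector has minimal norm in its orbit. In that case the orbit is closed, and the vector has minimal norm in the whole fibre of the quotient.

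For a suitable sequence $\epsilon\to0$ the unit vectors $w(y_\epsilon)/|w(y_\epsilon)|$ converge to some $w_0$. By \eqref{small} the moment map vanishes at $w_0$. So $Q(w_0)\neq0$ for some homogeneous invariant $Q$ of positive degree. Since $Q(w(y_\epsilon))$ does not depend on $\epsilon$, the norms $|w(y_\epsilon)|$ have a finite positive limit. Hence $w(y_\epsilon)$ converges to a multiple $w_\infty\in\Phi$ of $w_0$, and $w_\infty$ has minimal norm in $\Phi$.

On the other hand \eqref{sup} says that $|w(y)|\leq|w_\infty|$. So $u$ is constant, each $w(y)$ has minimal norm in $\Phi$, and $\eta=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{movable}]
By Claim~\ref{const} and \eqref{levi}, the bundles $\sT_i$ with $k_i>0$ are parallel. Suppose that $x\in\sT$ is orthogonal to all of them. By Lemma~\ref{orth} it commutes with $\sum k_iC(\sT_i)=b\zeta$. Since $[\zeta,x]=-x$, we get $x=0$. So $\sT$ is a sum of parallel subbundles, and $\sigma=0$.
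\end{proof}

\section{Families of hyperelliptic curves}\label{hyper}

\begin{proof}[Proof of Proposition~\ref{hyp}]
Let $V$ be the space of binary forms of degree $2g+2$. Let $V^\circ\subset V$ be the open set of forms whose roots are simple, except for at most one double root. Its complement has codimension two. The curves $y^2=p(x)$ with $p\in V^\circ$ are parametrized by the stack $\sH=[V^\circ/H]$, where $H$ is the quotient of $\Gl(2)$ by the scalar $(g+1)$-st roots of unity \cite{AV04}. The coarse space of $\sH$ is an open subset $M^\circ$ of $M={\mathbb P}(V)/\!/\Sl(2)$, again with a complement of codimension at least two.

The scheme $U$, of dimension $n=2g-1$, is an \'etale Galois covering of the locus of smooth curves in $\sH$. The discriminant is a non-singular divisor in $\sH$. So the normalization $Y_0$ of $\sH$ in $U$ is non-singular, and its logarithmic cotangent bundle is the pullback of the one of $\sH$. Choose $(Y,S)$ together with a morphism $Y\to M$ such that $Y_0$ is the preimage of $M^\circ$. Let $L$ be the pullback of a very ample sheaf on $M$. Then $L$ is nef and ample with respect to $U$. The class $\alpha=L^{n-1}$ is represented by a complete curve in $Y_0$, so it also defines degrees of sheaves on $\sH$.

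On $V^\circ$ the Hodge bundle is trivial, with basis $x^jdx/y$ for $0\leq j\leq g-1$. The logarithmic cotangent bundle of $\sH$ consists of the quadratic differentials which are invariant under the hyperelliptic involution. On $V^\circ$ it is trivial as well, with basis $x^j(dx/y)^2$ for $0\leq j\leq2g-2$. Both bundles are attached to irreducible representations of $H$, and the weight of the centre in the second is twice its weight in the first. The Picard group of $\sH$ is the character group of $H$, which has rank one. Hence
\begin{equation}\label{hypeq}
\mu(\Omega)=2\mu(F).
\end{equation}

Let $\mathcal E$ be one of these two bundles on $\sH$, and let $\sG\subset\mathcal E$ be a proper saturated subsheaf of rank $r>0$. On $V^\circ$ its Pl\"ucker coordinates are homogeneous polynomials of some degree $d$, without common factor. By irreducibility $d>0$. One has
$$\deg(\sG)=r\mu(\mathcal E)-d\kappa,$$
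where $(4g+2)\kappa$ is the intersection number of the discriminant with $\alpha$. It is positive, because the discriminant is a divisor on $M$. So both bundles are stable on $\sH$.

The Harder--Narasimhan filtrations of their pullbacks are Galois invariant and descend to $\sH$. Hence $F$ and $T$ are semistable on $Y$. Choose a stable subsheaf of $T|_{Y_0}$ of slope $\mu(T)$. The saturated sum of its Galois conjugates has the same slope and descends to $\sH$, so it has rank $n$. Selecting some of the conjugates and extending them to $Y$, we see that $\Omega$ is generically polystable.

As $F$ is semistable, $\nu(F)=2\mu(F)$, and \eqref{hypeq} is condition b). By \cite{AC79} the monodromy is Zariski dense in the symplectic group. So $R^1f_*\C_A$ is irreducible, and \eqref{hypeq} is also condition c). Finally, a totally geodesic subvariety with Zariski dense monodromy has dimension $g(g+1)/2$, which is larger than $2g-1$ for $g\geq3$.
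\end{proof}

\end{document}
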